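\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Gl}[1]{\mathcal{G}^{#1}_{\mathrm{loc}}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\prox}{prox}

\title{Exact Rates and Convergence Thresholds for FISTA Iterates\\ under H\"olderian Growth Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
FISTA minimizes a convex composite function $F$ on a Hilbert space by proximal gradient steps with inertia $\frac{n}{n+\alpha}$. For coercive functions with a H\"olderian growth of order $\gamma>2$, Aujol, Dossal, Labarri\`ere and Rondepierre proved that the iterates converge strongly if $\alpha>5$, and that the error is $\Oc(n^{-2\gamma/(\gamma-2)})$ if $\alpha>5+\frac{8}{\gamma-2}$. We drop coercivity and determine the exact worst-case order of $F(x_n)-F^*+\|x_n-x_{n-1}\|^2$, logarithms included, for every $\alpha>0$ and $\gamma>2$. In particular, the above rate is guaranteed if and only if $\alpha>3+\frac{6}{\gamma-2}$. Strong convergence is guaranteed if and only if $\alpha\geqslant3$, or $\alpha>1$ and $\gamma<4$. For all other parameters even weak convergence can fail. We also show that for $\alpha\geqslant3$ the projections of the iterates onto the set of minimizers always converge strongly. The convergence results cover the original parameters of Beck and Teboulle.
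\end{abstract}

\section{Introduction}

The algorithm FISTA of Beck and Teboulle \cite{BT} extends Nesterov's accelerated gradient method \cite{Nes} to functions $F=f+h$ on a real Hilbert space $\Hc$, where $f$ is convex and smooth and $h$ is convex. Its inertia is governed by a friction parameter $\alpha$, and for $\alpha\geqslant3$ its iterates satisfy $F(x_n)-F^*=\Oc(n^{-2})$, where $F^*=\min F$.

Weak convergence of the iterates was obtained by Chambolle and Dossal \cite{CD} for $\alpha>3$. The critical value $\alpha=3$ was settled in 2025 by Jang and Ryu \cite{JR} and by Bo\c{t}, Fadili and Nguyen \cite{BFN}. Bauschke and Tung \cite{BTu} have since shown that the convergence need not be strong, so some assumption on $F$ is required. A standard one is that $F-F^*$ grows at least like the power $\gamma$ of the distance to the set of minimizers. For $\gamma>2$ we write throughout
\[
q=\frac{\gamma}{\gamma-2}\in(1,+\infty).
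\]
Under this assumption and for coercive $F$, Aujol, Dossal, Labarri\`ere and Rondepierre \cite[Theorem~1 and Corollary~1]{ADLR} prove strong convergence for $\alpha>5$, and
\begin{equation}\label{eq:fast}
F(x_n)-F^*=\Oc(n^{-2q}),\qquad \|x_n-x_{n-1}\|=\Oc(n^{-q})
\end{equation}
for $\alpha>4q+1$. They do not require the minimizer to be unique.

In this paper we describe what H\"olderian growth guarantees for every value of $\alpha$, assuming neither coercivity nor uniqueness. We prove four things.
\begin{enumerate}
\item A convergence rate for all $\alpha>0$ and $\gamma>2$, with a matching example in every case. Up to logarithms at three critical values of $\alpha$, which we also determine, the error decays with the exponent
\begin{equation}\label{eq:exponent}
\max\Big\{\min\{2\alpha,q\},\ \min\big\{\tfrac{2\alpha}{3},2q\big\}\Big\}.
\end{equation}
The estimates \eqref{eq:fast} hold on the whole class exactly when $\alpha>3q$.
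\item The exact range of parameters for strong convergence: $\alpha\geqslant3$, or $\alpha>1$ and $\gamma<4$. The exact range for finite length is the same with $\alpha>3$ in place of $\alpha\geqslant3$.
\item For $\alpha\geqslant3$ and without any growth condition, strong convergence of the projections of the iterates onto the set of minimizers.
\item The analogue of \eqref{eq:fast} for the Asymptotic Vanishing Damping system when $\alpha>3q$, without the regularity of the set of minimizers assumed in \cite{ADLR}.
\end{enumerate}

Section~\ref{sec:pre} fixes the setting and reviews earlier work. The results on FISTA are stated in Section~\ref{sec:main} and the continuous one in Section~\ref{sec:avd}. Section~\ref{sec:proofs} contains the main proofs, and the remaining ones are in Appendices~\ref{app:avd} and~\ref{app:lem}.

\section{Preliminaries and State of the Art}\label{sec:pre}

\begin{definition}
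The class $\Cc$ consists of the functions $F=f+h$ on $\Hc$ such that $f$ is convex and differentiable with an $L$-Lipschitz gradient, $h:\Hc\to\R\cup\{+\infty\}$ is proper, convex and lower semicontinuous, and the set $X^*$ of minimizers of $F$ is non-empty.
\end{definition}

We denote by $P_{X^*}$ the projection onto the closed convex set $X^*$ and by $\iota_D$ the convex indicator function of a set $D$. We write $u_n\asymp v_n$ when $u_n=\Oc(v_n)$ and $v_n=\Oc(u_n)$. Implied constants may depend on $F$, on the starting point and on the parameters, but never on $n$.

\subsection{Geometry of convex functions}

\begin{definition}[Local growth condition]
Let $\gamma\geqslant2$. The function $F$ satisfies $\Gl{\gamma}$ if there are $K,\varepsilon>0$ such that
\[
d(x,X^*)\leqslant\varepsilon\quad\Longrightarrow\quad K\,d(x,X^*)^\gamma\leqslant F(x)-F^*.
\]
The growth is called quadratic if $\gamma=2$ and H\"olderian if $\gamma>2$.
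\end{definition}

This is the condition used in \cite{ADLR}. It implies $\Gl{\gamma'}$ for all $\gamma'\geqslant\gamma$. The next elementary lemma is the reason why coercivity will not be needed.

\begin{lemma}\label{lem:loc}
Let $F$ be convex and satisfy $\Gl{\gamma}$. For every $M>0$ there is $K_M>0$ such that $K_M\,d(x,X^*)^\gamma\leqslant F(x)-F^*$ whenever $F(x)-F^*\leqslant M$. If $X^*$ is bounded, then $F$ is coercive.
\end{lemma}

\begin{proof}
Let $d=d(x,X^*)$ and $x^*=P_{X^*}x$. If $d>\varepsilon$, the point $x^*+\frac{\varepsilon}{d}(x-x^*)$ is at distance $\varepsilon$ from $X^*$, so $K\varepsilon^\gamma\leqslant\frac{\varepsilon}{d}(F(x)-F^*)$ by convexity. Hence $F(x)-F^*\geqslant K\min\{d,\varepsilon\}^{\gamma-1}d$ for all $x$, which gives the last claim. If $F(x)-F^*\leqslant M$, then $d\leqslant D:=\max\{\varepsilon,M\varepsilon^{1-\gamma}/K\}$, and we can take $K_M=K(\varepsilon/D)^{\gamma-1}$.
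\end{proof}

\subsection{FISTA and its variants}

Fix a step size $0<s\leqslant\frac1L$ and a point $x_{-1}=x_0\in\Hc$. FISTA is the iteration
\begin{equation}\label{eq:fista}
y_n=x_n+\alpha_n(x_n-x_{n-1}),\qquad x_{n+1}=\prox_{sh}\big(y_n-s\nabla f(y_n)\big),
\end{equation}
where $\prox_h(x)$ is the minimizer of $h+\frac12\|\cdot-x\|^2$. We consider the rules of Chambolle--Dossal and of Beck--Teboulle:
\begin{gather}
\alpha_n=\frac{n}{n+\alpha},\qquad \alpha>0,\tag{CD}\label{CD}\\
\alpha_0=0,\qquad \alpha_n=\frac{t_n-1}{t_{n+1}},\qquad t_1=1,\qquad t_{n+1}=\frac{1+\sqrt{1+4t_n^2}}{2}.\tag{BT}\label{BT}
\end{gather}
\textbf{For the rule \eqref{BT} we set $\alpha=3$.} Both rules then satisfy
\begin{equation}\label{eq:mom}
0\leqslant\alpha_n\leqslant1,\qquad \alpha_n=1-\frac{\alpha}{n}+\Oc(n^{-3/2}),\qquad \alpha_{n+1}-\alpha_n=\Oc(n^{-2}).
\end{equation}
Indeed, under \eqref{BT} we have $0\leqslant t_{n+1}-t_n-\frac12\leqslant\frac{1}{8t_n}$, so $t_n=\frac n2+\Oc(\log n)$ and $1-\alpha_n=\frac{3}{2t_{n+1}}+\Oc(n^{-2})$.

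\subsection{Known results under geometry assumptions}

\paragraph{Convergence rates.}
Under H\"olderian growth, the error of the Proximal Gradient method ($\alpha_n=0$) is $\Oc(n^{-q})$ \cite{GRV}. Table~\ref{tab} lists the results on FISTA that are closest to ours. The quadratic case is well understood. Liu, Wang and Liu \cite{LWL} obtain the rate $o(n^{-2\alpha})$ and strong convergence under a local error bound when $s<\frac1L$. Wang and Peypouquet \cite{WP} obtain this rate for all $\alpha>0$ and $s\leqslant\frac1L$ when $h=0$. For $\gamma>2$ and without a flatness assumption, we know of no improvement on \cite{ADLR}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|p{6.2cm}|c|c|}
\hline
\textbf{Reference}&\textbf{Assumptions}&\textbf{Parameter range}&\textbf{$F(x_n)-F^*$}\\\hline
\cite{AAD,ACR}&Convexity only&$0<\alpha<3$&$\Oc(n^{-2\alpha/3})$\\\hline
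\cite{ADLR}&$\Gl{2}$, coercivity&$\alpha\geqslant3+\frac{3}{\sqrt2}$&$\Oc(n^{-2\alpha/3})$\\\hline
\cite{LWL}&Local error bound, $s<\frac1L$&$\alpha>1$&$o(n^{-2\alpha})$\\\hline
\cite{WP}&Polyak--\L ojasiewicz inequality, $h=0$&$\alpha>0$&$o(n^{-2\alpha})$\\\hline
\cite{AADR}&Growth of order $\gamma$, flatness of order $\gamma_1\in(2,\gamma]$, unique minimizer&$\alpha\geqslant\frac{\gamma_1+2}{\gamma_1-2}$&$\Oc(n^{-2q})$\\\hline
\cite{ADLR}&$\Gl{\gamma}$ with $\gamma>2$, coercivity&$\alpha>4q+1$&$\Oc(n^{-2q})$\\\hline
\end{tabular}
\caption{Earlier rates for FISTA with the rule \eqref{CD}.}\label{tab}
\end{table}

\paragraph{Negative results.}
Apart from \cite{BTu}, the counterexamples we know concern the differential equation of Section~\ref{sec:avd}. Ryu \cite{Ryu} shows that its trajectories may have infinite length when $\alpha=3$. Morteza \cite{Mor} shows that they may escape to infinity in $\R^2$ for every $\alpha<3$. His functions are not coercive, and their gradient is not Lipschitz when $2<\alpha<3$.

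\section{Rates and strong convergence of FISTA iterates}\label{sec:main}

In Sections~\ref{sec:hold} and~\ref{sec:quad}, $(x_n)$ is generated by \eqref{eq:fista} with $0<s\leqslant\frac1L$ and with either rule \eqref{CD} or \eqref{BT}.

\subsection{H\"olderian growth condition}\label{sec:hold}

\begin{theorem}\label{thm:rate}
Let $F\in\Cc$ satisfy $\Gl{\gamma}$ with $\gamma>2$, let $q=\frac{\gamma}{\gamma-2}$ and let $\alpha>0$. Then
\[
F(x_n)-F^*+\|x_n-x_{n-1}\|^2=\Oc\big(R(n)\big),\qquad
R(n)=\begin{cases}
n^{-2\alpha}&\text{if }\alpha<q/2,\\
n^{-q}\log n&\text{if }\alpha=q/2,\\
n^{-q}&\text{if }q/2<\alpha<3q/2,\\
(n\log n)^{-q}&\text{if }\alpha=3q/2,\\
n^{-2\alpha/3}&\text{if }3q/2<\alpha<3q,\\
n^{-2q}(\log n)^{q}&\text{if }\alpha=3q,\\
n^{-2q}&\text{if }\alpha>3q.
\end{cases}
\]
\end{theorem}

The proof is in Section~\ref{sec:p1}. The last line contains \cite[Theorem~1]{ADLR}, and lowers its threshold from $5+\frac{8}{\gamma-2}$ to $3+\frac{6}{\gamma-2}$. On the whole interval $\frac q2<\alpha<\frac{3q}2$, the rate is that of the Proximal Gradient method. For the original rule \eqref{BT}, the theorem improves on $\Oc(n^{-2})$ whenever $\gamma\leqslant4$.

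The steps $\|x_n-x_{n-1}\|$ are summable when the exponent \eqref{eq:exponent} exceeds $2$. This leaves out the case $\alpha=3$, $\gamma\geqslant4$, which we treat by a different argument in Section~\ref{sec:p2}.

\begin{theorem}\label{thm:shadow}
Let $F\in\Cc$ and $\alpha\geqslant3$. Then $(P_{X^*}x_n)$ converges strongly. Consequently, $(x_n)$ converges strongly to a minimizer if and only if $d(x_n,X^*)\to0$.
\end{theorem}

For Fej\'er monotone sequences this property is classical \cite[Chapter~5]{BC}, but FISTA iterates are not Fej\'er monotone in general. Since $F(x_n)\to F^*$, Theorem~\ref{thm:shadow} gives strong convergence as soon as minimizing sequences approach $X^*$, however slowly $F$ grows.

\begin{corollary}\label{cor:strong}
Let $F\in\Cc$ satisfy $\Gl{\gamma}$ with $\gamma>2$.
\begin{enumerate}
\item If $\alpha>3$, or if $\alpha>1$ and $\gamma<4$, then $\sum_n\|x_n-x_{n-1}\|<+\infty$, and there is $x_\infty\in X^*$ such that $\|x_n-x_\infty\|=\Oc\big(n\sqrt{R(n)}\big)$.
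\item If $\alpha=3$, then $(x_n)$ converges strongly to a minimizer.
\end{enumerate}
\end{corollary}

\begin{proof}
The condition $\gamma<4$ means $q>2$. In the first case \eqref{eq:exponent} therefore exceeds $2$, and $\sum_{k>n}\sqrt{R(k)}=\Oc(n\sqrt{R(n)})$ tends to $0$. The limit is a minimizer by lower semicontinuity. In the second case $d(x_n,X^*)\to0$ by Theorem~\ref{thm:rate} and Lemma~\ref{lem:loc}, and Theorem~\ref{thm:shadow} applies.
\end{proof}

\subsection{Quadratic growth condition}\label{sec:quad}

\begin{proposition}\label{prop:quad}
Let $F\in\Cc$ satisfy $\Gl{2}$ and let $\alpha>0$. Then $F(x_n)-F^*=o(n^{-2\alpha})$ and $\|x_n-x_{n-1}\|=\Oc(n^{-\alpha})$. If $\alpha>1$, the sequence $(x_n)$ has finite length and converges strongly to a minimizer.
\end{proposition}

We record this statement for completeness. It is essentially the result of \cite{LWL,WP}, with $h\neq0$ and $s=\frac1L$ allowed at the same time. What Theorem~\ref{thm:rate} adds is that the exponent $2\alpha$ persists for $\gamma>2$, as long as $q>2\alpha$.

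\subsection{Optimality of the results}

In this section the rule is \eqref{CD}, and $\Hc$ is a separable Hilbert space that depends on the example. The proofs are in Section~\ref{sec:p3}.

\begin{theorem}\label{thm:lower}
Let $\alpha>0$, $\gamma>2$ and $0<s\leqslant\frac1L$. There are $F\in\Cc$ satisfying $\Gl{\gamma}$ and $x_0\in\Hc$ such that
\[
\|x_n-x_{n-1}\|^2\asymp R(n).
\]
If $\alpha>\frac q2$, then in addition $F$ is coercive, has a unique minimizer, and $F(x_n)-F^*\asymp R(n)$. If $\alpha\leqslant\frac q2$, there is a second example in the same class for which $F(x_n)-F^*$ is not $\Oc(n^{-r})$ for any $r>2\alpha$.
\end{theorem}

Thus \eqref{eq:fast} can fail for every $\alpha\leqslant3q$, even for a coercive function with a unique minimizer. Moreover, $\sum_n\sqrt{R(n)}$ diverges outside the range of Corollary~\ref{cor:strong}(1), so this range is exact for finite length. The next theorem shows that the range for convergence is exact too.

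\begin{theorem}\label{thm:div}
Assume that $0<\alpha\leqslant1$ and $\gamma\geqslant2$, or that $1<\alpha<3$ and $\gamma\geqslant4$. For every $0<s\leqslant\frac1L$, there are a coercive $F\in\Cc$ satisfying $\Gl{\gamma}$ and $x_0\in\Hc$ such that $(x_n)$ does not converge weakly. If $s=\frac1L$, one can take $h=0$.
\end{theorem}

\begin{remark}
The examples for $\frac q2\leqslant\alpha\leqslant3q$ in Theorem~\ref{thm:lower}, its second example, and those for $1<\alpha<3$ in Theorem~\ref{thm:div} are infinite-dimensional. We do not claim optimality in a fixed finite dimension in these cases. For $\alpha\leqslant\frac q2$ and for the function values taken alone, only the exponent is shown to be optimal.
\end{remark}

\section{Asymptotic Vanishing Damping system under growth conditions}\label{sec:avd}

Su, Boyd and Cand\`es \cite{SBC} model Nesterov's method by the equation
\begin{equation}\label{AVD}\tag{AVD}
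\ddot x(t)+\frac{\alpha}{t}\dot x(t)+\nabla F(x(t))=0,\qquad t\geqslant t_0>0.
\end{equation}
In \cite[Theorem~4]{ADLR}, the rate $\Oc(t^{-2q})$ is proved for $\alpha>3q+\frac32$, when $F$ is coercive and $X^*$ is second order regular. The regularity serves to differentiate the projection of $x(t)$ onto $X^*$. It can be avoided by differentiating only the squared distance, as we do in Appendix~\ref{app:avd}.

\begin{theorem}\label{thm:avd}
Let $F$ be a convex $C^1$ function with $X^*\neq\emptyset$, satisfying $\Gl{\gamma}$ with $\gamma>2$. Every $C^2$ solution of \eqref{AVD} satisfies
\[
F(x(t))-F^*+\|\dot x(t)\|^2=\begin{cases}
\Oc(t^{-2\alpha/3})&\text{if }0<\alpha<3q,\\
\Oc(t^{-2q}(\log t)^q)&\text{if }\alpha=3q,\\
\Oc(t^{-2q})&\text{if }\alpha>3q.
\end{cases}
\]
If $\alpha>3$, the trajectory has finite length and converges strongly to a minimizer.
\end{theorem}

\section{Proofs of Theorems \ref{thm:rate} to \ref{thm:div}}\label{sec:proofs}

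As in \cite{ADLR}, we compare each iterate with its own projection $x_n^*=P_{X^*}x_n$. We set
\[
w_n=2s\big(F(x_n)-F^*\big),\quad h_n=\|x_n-x_n^*\|^2,\quad \delta_n=\|x_n-x_{n-1}\|^2,\quad e_n=s^2\,d\big(0,\partial F(x_n)\big)^2 .
\]
We will use several times the identity
\begin{equation}\label{eq:id}
\|u+\lambda(u-v)\|^2=(1+\lambda)\|u\|^2-\lambda\|v\|^2+\lambda(1+\lambda)\|u-v\|^2.
\end{equation}
The upper bounds use the algorithm only through the next lemma, proved in Appendix~\ref{app:descent}.

\begin{lemma}\label{lem:descent}
Let $\Delta_n=h_{n+1}-(1+\alpha_n)h_n+\alpha_nh_{n-1}$. For all $n\geqslant1$,
\begin{align}
w_{n+1}+\delta_{n+1}+e_{n+1}&\leqslant w_n+\alpha_n^2\delta_n,\label{eq:E}\\
w_{n+1}+\Delta_n&\leqslant\alpha_n(1+\alpha_n)\delta_n.\label{eq:V}
\end{align}
Inequality \eqref{eq:V} also holds with each $h_k$ replaced by $\|x_k-z\|^2$, for any fixed $z\in X^*$.
\end{lemma}

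Without the term $e_{n+1}$, this is a simplified form of \cite[Lemma~3]{ADLR}. Descent inequalities with such an additional term appear in \cite{ZZ}, and a similar dissipation is behind the rate $n^{-2\alpha}$ in \cite{WP}.

\subsection{Proof of Theorem \ref{thm:rate} and Proposition \ref{prop:quad}}\label{sec:p1}

\subsubsection{Sketch of the proof}

In \eqref{eq:E}, friction dissipates only the kinetic energy $\delta_n$. The potential energy $w_n$ is dissipated either through $e_n$ or, after conversion into kinetic energy, through \eqref{eq:V}. We add the two inequalities with weights $a_n$ and $p_n$, where $p_n$ is chosen so that the terms in $\delta_n$ cancel. The growth condition bounds the remaining terms by a sublinear function of the weighted energy. Three choices of $a_n$ then give the seven rates.

\subsubsection{A technical lemma}

\begin{lemma}\label{lem:geo}
If $F$ satisfies $\Gl{\gamma}$ with $\gamma\geqslant2$, there are $C,c>0$ such that $h_n\leqslant Cw_n^{2/\gamma}$ and $e_n\geqslant c\,w_n^{2-2/\gamma}$ for all $n\geqslant1$. For $\gamma>2$, these exponents are $1-\frac1q$ and $1+\frac1q$.
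\end{lemma}

\begin{proof}
By \eqref{eq:E} we have $w_n\leqslant w_1+\delta_1<+\infty$, so the first bound follows from Lemma~\ref{lem:loc}. Convexity gives $w_n\leqslant2\sqrt{e_nh_n}$, and the second bound follows from the first.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:rate}}

For $t\geqslant2$ define
\[
a(t)=\begin{cases}t^{2\alpha}&\text{if }\alpha<3q/2,\\ t^q(\log t)^{q+1}&\text{if }\alpha=3q/2,\\ t^{2\alpha/3}&\text{if }\alpha>3q/2,\end{cases}
\qquad p(t)=\frac{\alpha\,a(t)}{t}-\frac{a'(t)}{2},\qquad \nu(t)=\frac{3t\,a'(t)}{2a(t)}-\alpha .
\]
Then $a'-p=\nu a/t$, and $\nu$ equals $2\alpha$, $\frac{3(q+1)}{2\log t}$ and $0$ in the three cases. The function $p$ vanishes in the first case and is positive for large $t$ in the other two. Moreover $a^{(j)}=\Oc(a\,t^{-j})$ and $p^{(j)}=\Oc(a\,t^{-j-1})$ for all $j\geqslant0$. We write $a_n,p_n,\nu_n$ for the values at $t=n$, and we introduce the Lyapunov energy
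\[
\Ec_n=U_n+p_{n-1}h_n-\alpha_np_nh_{n-1},\qquad\text{where}\quad U_n=a_nw_n+a_{n-1}\delta_n .
\]
Below, $n$ is large and $C$ denotes various constants independent of $n$.

\paragraph{\it Step 1: variation of the energy.}
We multiply \eqref{eq:E} by $a_n$ and \eqref{eq:V} by $p_n\geqslant0$, and add:
\[
(a_n+p_n)w_{n+1}+a_n\delta_{n+1}+a_ne_{n+1}+p_n\Delta_n\leqslant a_nw_n+\big[a_n\alpha_n^2+p_n\alpha_n(1+\alpha_n)\big]\delta_n .
\]
By \eqref{eq:mom} and the definition of $p$, the bracket equals
\[
a_n-\frac{2\alpha a_n}{n}+2p_n+\Oc(a_nn^{-3/2})=a_n-a'(n)+\Oc(a_nn^{-3/2})=a_{n-1}\big(1+\Oc(n^{-3/2})\big).
\]
We also have $a_{n+1}-a_n-p_n=\nu_na_n/n+\Oc(a_nn^{-2})$, and $a_nw_{n+1}\leqslant a_n(w_n+\delta_n)\leqslant2U_n$ by \eqref{eq:E}. Therefore
\[
U_{n+1}-U_n+p_n\Delta_n\leqslant Cn^{-3/2}U_n+a_n\Big(\frac{\nu_n}{n}w_{n+1}-e_{n+1}\Big).
\]
For $\lambda,w\geqslant0$ we have $\lambda w-cw^{1+1/q}\leqslant c^{-q}\lambda^{q+1}$, because the left side is negative when $w>(\lambda/c)^q$. By Lemma~\ref{lem:geo}, the last term is thus at most $Ca_n(\nu_n/n)^{q+1}$.

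Let $m_n=\alpha_np_n-p_{n-1}=(p_n-p_{n-1})-(1-\alpha_n)p_n$. By \eqref{eq:mom}, $m_n=\Oc(a_nn^{-2})$ and $m_{n+1}-m_n=\Oc(a_nn^{-3})$. Expanding the definitions gives
\[
\Ec_{n+1}-\Ec_n=U_{n+1}-U_n+p_n\Delta_n+(m_n-m_{n+1})h_n .
\]
Hence there is a constant $C_0$ such that, for $n$ large,
\begin{equation}\label{eq:var}
\Ec_{n+1}-\Ec_n\leqslant C_0\Big(n^{-3/2}U_n+a_n(\nu_n/n)^{q+1}+n^{-3}a_nh_n\Big).
\end{equation}

\paragraph{\it Step 2: a bound on $U_n$.}
The distance to $X^*$ is $1$-Lipschitz, so $|h_n-h_{n-1}|\leqslant2\sqrt{h_n\delta_n}+\delta_n$. Since $\Ec_n-U_n=\alpha_np_n(h_n-h_{n-1})-m_nh_n$ and $p_n=\Oc(a_n/n)$, Young's inequality gives, for $n$ large,
\begin{equation}\label{eq:low}
\Ec_n\geqslant\tfrac12U_n-Cn^{-2}a_nh_n .
\end{equation}
Fix $N$ such that \eqref{eq:var} and \eqref{eq:low} hold for $n\geqslant N$ and $C_0\sum_{k\geqslant N}k^{-3/2}\leqslant\frac14$. Set
\[
M_n=\max_{N\leqslant k\leqslant n}U_k,\qquad Q_n=\sum_{k=2}^na_k\Big(\frac{\nu_k}{k}\Big)^{q+1},\qquad S_n=\sum_{k=2}^n\frac{a_k^{1/q}}{k^3}.
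\]
Lemma~\ref{lem:geo} gives $a_kh_k\leqslant Ca_k^{1/q}U_k^{1-1/q}$. Also $a_j^{1/q}j^{-2}\leqslant CS_j$, because the terms of $S_j$ with $j/2\leqslant k\leqslant j$ are comparable. We sum \eqref{eq:var} from $N$ to $j-1$ and apply \eqref{eq:low}. For $N\leqslant j\leqslant n$ this yields
\[
\tfrac12U_j\leqslant|\Ec_N|+\tfrac14M_n+C_0Q_n+CS_nM_n^{1-1/q}.
\]
Taking the maximum over $j$, we get $M_n\leqslant C(1+Q_n+S_nM_n^{1-1/q})$. By Young's inequality, $M_n\leqslant C(1+Q_n+S_n^q)$, and so
\begin{equation}\label{eq:master}
w_n+\delta_n\leqslant C\,\frac{1+Q_n+S_n^q}{a_n}.
\end{equation}

\paragraph{\it Step 3: the rates.}
\begin{itemize}
\item Let $\alpha<\frac{3q}2$. Then $Q_n=C\sum_{k=2}^nk^{2\alpha-q-1}$ is $\Oc(1)$, $\Oc(\log n)$ or $\Oc(n^{2\alpha-q})$ according as $\alpha<\frac q2$, $\alpha=\frac q2$ or $\alpha>\frac q2$. The sum $S_n=\sum_{k=2}^nk^{2\alpha/q-3}$ is bounded if $\alpha<q$. If $\alpha\geqslant q$, then $S_n\leqslant n^{2\alpha/q-1}$, so $S_n^q\leqslant n^{2\alpha-q}$.
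\item Let $\alpha=\frac{3q}2$. Then $Q_n=C\sum_{k=2}^nk^{-1}=\Oc(\log n)$ and $S_n$ is bounded.
\item Let $\alpha>\frac{3q}2$. Then $Q_n=0$, and $S_n=\sum_{k=2}^nk^{2\alpha/(3q)-3}$ is $\Oc(1)$, $\Oc(\log n)$ or $\Oc(n^{2\alpha/(3q)-2})$ according as $\alpha<3q$, $\alpha=3q$ or $\alpha>3q$.
\end{itemize}
In each case the right side of \eqref{eq:master} is $\Oc(R(n))$.\qed

\subsubsection{Proof of Proposition \ref{prop:quad}}

Here $e_n\geqslant cw_n$ by Lemma~\ref{lem:geo}. Let $V_n=(1+c)w_n+\delta_n$, and choose $N\geqslant1$ such that $\alpha_n^2(1+c)\geqslant1+\frac c2$ for $n\geqslant N$. Then \eqref{eq:E} gives $V_{n+1}+\frac c2w_n\leqslant\alpha_n^2V_n$ for $n\geqslant N$. We divide by $\prod_{k=N}^n\alpha_k^2\asymp n^{-2\alpha}$ and sum. This shows that $V_n=\Oc(n^{-2\alpha})$ and $\sum_nn^{2\alpha}w_n<+\infty$, and all the claims follow.\qed

\subsection{Proof of Theorem \ref{thm:shadow}}\label{sec:p2}

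Jang and Ryu \cite{JR} subtract the energies attached to two minimizers. We follow this idea, but one of our two energies is attached to the whole set $X^*$.

For the rule \eqref{CD}, set $t_n=\frac{n+\alpha-1}{\alpha-1}$. Since $\alpha\geqslant3$, both rules satisfy $t_n\geqslant1$, $t_{n+1}\alpha_n=t_n-1$ and $t_{n+1}^2-t_{n+1}\leqslant t_n^2$ for $n\geqslant1$. Define
\[
E_n=t_n^2w_n+t_n(t_n-1)\delta_n+t_nh_n-(t_n-1)h_{n-1}.
\]
For $z\in X^*$, let $E_n^z$ be the same expression with $\|x_k-z\|^2$ in place of $h_k$. By \eqref{eq:id},
\[
E_n^z=t_n^2w_n+\|x_n-z+(t_n-1)(x_n-x_{n-1})\|^2\geqslant0 .
\]
We multiply \eqref{eq:E} by $t_{n+1}^2-t_{n+1}$ and \eqref{eq:V} by $t_{n+1}$, and add. The coefficient of $\delta_n$ is $t_{n+1}^2\alpha_n^2+t_{n+1}\alpha_n=t_n(t_n-1)$, and
\[
t_{n+1}\Delta_n=\big[t_{n+1}h_{n+1}-(t_{n+1}-1)h_n\big]-\big[t_nh_n-(t_n-1)h_{n-1}\big].
\]
Hence $E_{n+1}\leqslant E_n$, and in the same way $E_{n+1}^z\leqslant E_n^z$.

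Now fix $m\geqslant1$, take $z=x_m^*$ and let $u_n=\|x_n-z\|^2-h_n$. Then $u_m=0$. Since $\ps{x_n-x_n^*}{z-x_n^*}\leqslant0$, we have $u_n\geqslant\|x_n^*-x_m^*\|^2$ for all $n$. Moreover,
\[
E_n^z-E_n=t_nu_n-(t_n-1)u_{n-1}.
\]
For $n=m$ this gives $E_m\geqslant E_m^z\geqslant0$. As $m$ is arbitrary, $(E_n)$ decreases to a finite limit $E_\infty$. For $n>m$ we obtain
\[
t_nu_n-(t_n-1)u_{n-1}\leqslant E_m^z-E_\infty\leqslant E_m-E_\infty .
\]
By induction from $u_m=0$, it follows that $u_n\leqslant E_m-E_\infty$. Thus $\|x_n^*-x_m^*\|^2\leqslant E_m-E_\infty$ for all $n\geqslant m$, and $(x_n^*)$ is a Cauchy sequence.\qed

\subsection{Proof of Theorems \ref{thm:lower} and \ref{thm:div}}\label{sec:p3}

\subsubsection{Sketch of the proof}

We take $f=0$ and $h=G/s$, so that \eqref{eq:fista} becomes $x_{n+1}=\prox_G(y_n)$. With $v_n=x_n-x_{n-1}$, this means that for all $n\geqslant1$,
\begin{equation}\label{eq:incl}
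g_n:=\alpha_{n-1}v_{n-1}-v_n\in\partial G(x_n).
\end{equation}
In the main range $\frac q2\leqslant\alpha\leqslant3q$ we choose the sequence first. It is a shrinking bump which travels in $L^2(\R)$, so that distant iterates are orthogonal. We then build $G$ from a supremum of affine functions, as is standard in convex interpolation \cite{THG}. A curve with translation-invariant inner products is also the basis of the example in \cite{BTu}, where it generates a cone and the iterates stay away from the minimizer.

The next lemma, proved in Appendix~\ref{app:start}, shows that it is enough to check \eqref{eq:incl} for large $n$.

\begin{lemma}\label{lem:start}
Let $G:\Hc\to\R$ be convex and continuous with $\min G=0$. Assume that $G$ satisfies $\Gl{\gamma}$ and that its set of minimizers $Z$ is bounded. Let $N\geqslant3$, and let $(x_n)_{n\geqslant N-2}$ be a bounded sequence satisfying \eqref{eq:incl} for $n\geqslant N$. Then there is a coercive, proper, convex and lower semicontinuous function $\tilde G$ on $\Hc\times\R$ such that:
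\begin{enumerate}
\item $\tilde G$ satisfies $\Gl{\gamma}$, its minimum is $0$, and its set of minimizers is $Z\times\{0\}$;
\item from some starting point, the iterates of FISTA with $f=0$ and $h=\tilde G/s$ are $(x_n,0)$ for $n\geqslant N$, and $\tilde G(x_n,0)=G(x_n)$.
\end{enumerate}
\end{lemma}

\subsubsection{Proof of Theorem \ref{thm:lower} for small and large $\alpha$}

\paragraph{\it Small $\alpha$.}
Let $\pi_n=\alpha_1\cdots\alpha_n\asymp n^{-\alpha}$. The function $G=\iota_{[0,+\infty)}$ on $\R$ satisfies every growth condition. Its iterates $(\xi_n)$ starting from $\xi_0=-1$ satisfy $\xi_1=0$ and $\xi_{n+1}-\xi_n=\pi_n$ for $n\geqslant1$. This proves the first claim for $\alpha<\frac q2$.

For the last claim, let $b_k=\xi_{2^k}/k$ and consider on $\ell^2$
\[
G(x)=\sum_{k\geqslant1}\Big(\iota_{[0,+\infty)}(x^{(k)})+\tfrac12\big(x^{(k)}-b_k\big)_+^2\Big),\qquad x_0=(-1/k)_{k\geqslant1}.
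\]
Then $G\geqslant\frac12d(\cdot,X^*)^2$, so $\Gl{\gamma}$ holds. The coordinates evolve independently, with $x_n^{(k)}=\xi_n/k$ for $n\leqslant2^k$ and $x_{2^k+1}^{(k)}=b_k+\pi_{2^k}/(2k)$. Hence $G(x_{n+1})\geqslant\pi_n^2/(8k^2)$ for $n=2^k$, which proves the claim.

\paragraph{\it The case $\alpha>3q$.}
Let $x_n=n^{1-q}\in\R$. Expanding in powers of $\frac1n$ gives $g_n=n^{-q-1}\psi(1/n)$, where $\psi$ is analytic near $0$ and $\psi(0)=(q-1)(\alpha-q)>0$. So $(g_n)_{n\geqslant N}$ is positive and decreasing for some $N$. Define $G$ by $G(0)=0$ and by the following conditions: $G'$ is odd, $G'(x_n)=g_n$ and $G'$ is affine on $[x_{n+1},x_n]$ for $n\geqslant N$, and $G'$ is constant on $[x_N,+\infty)$. Then $G$ is convex. Since $\frac{q+1}{q-1}=\gamma-1$, we have $G(x)\asymp|x|^\gamma$ near $0$. Thus $G(x_n)\asymp n^{-2q}\asymp v_n^2$, and Lemma~\ref{lem:start} concludes.

\subsubsection{Proof of Theorem \ref{thm:lower} for $q/2\leqslant\alpha\leqslant3q$}\label{sec:bump}

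\paragraph{\it Step 1: the trajectory.}
Choose a real function $\phi\in C_c^\infty(\R)$ with $\|\phi\|=\|\phi'\|=1$ in $L^2(\R)$, which is possible by scaling and dilation. Let $\beta=\|\phi''\|^2$ and $\Phi(\tau)=\phi(\cdot+\tau)$. The curve $\Phi$ is smooth in $L^2(\R)$, each of its derivatives has constant norm, and integration by parts gives
\begin{equation}\label{eq:ibp}
-\ps{\Phi^{(j+1)}(\tau)}{\Phi^{(j-1)}(\tau')}=\ps{\Phi^{(j)}(\tau)}{\Phi^{(j)}(\tau')},\qquad j\geqslant1 .
\end{equation}
For $t\geqslant3$ we define a squared speed $\sigma(t)$ and a frequency $\omega(t)$ by the following table, in which $\zeta>0$ is a small constant.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Case&Range&$\sigma(t)$&$\omega(t)$\\\hline
(a)&$\alpha=q/2$&$t^{-q}\log t$&$(t\log t)^{-1/2}$\\
(b)&$q/2<\alpha<3q/2$&$t^{-q}$&$\zeta\,\sigma(t)^{1/(2q)}$\\
(c)&$\alpha=3q/2$&$(t\log t)^{-q}$&$\zeta\,\sigma(t)^{1/(2q)}$\\
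(d)&$3q/2<\alpha<3q$&$t^{-r}(1+t^{-\eta})$&$\zeta\,\sigma(t)^{1/(2q)}$\\
(e)&$\alpha=3q$&$t^{-2q}(\log t)^q$&$\zeta\,\sigma(t)^{1/(2q)}$\\\hline
\end{tabular}
\end{center}
In case (d), $r=\frac{2\alpha}3$ and $0<\eta<\min\{2-\frac rq,\frac rq-1\}$. In all cases $\sigma(n)\sim R(n)$. Set $A=\sqrt\sigma/\omega$ and $\tau(t)=\int_3^t\omega$. From the table, for all $j\geqslant0$,
\begin{equation}\label{eq:tame}
A\to0,\qquad t\omega\to+\infty,\qquad t\omega^2=\Oc(1),\qquad A^{(j)}=\Oc(At^{-j}),\qquad\omega^{(j)}=\Oc(\omega t^{-j}).
\end{equation}
A subscript $n$ again denotes the value at $t=n$. In $\Hc=L^2(\R)\times\R$ we define
\[
x_n=\big(A_n\Phi(\tau_n),\ \chi\sin(\log\log n)\big),\qquad Z_0=\{0\}\times[-\chi,\chi].
\]
For Theorem~\ref{thm:lower} we take $\chi=0$. In view of Theorem~\ref{thm:div} we also allow $\chi=1$, \emph{but only in case (b) with $q=2$}. We identify $\Phi$ with $(\Phi,0)$.

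By \eqref{eq:tame}, the $j$-th derivative of $t\mapsto A(t)\Phi(\tau(t))$ is $A\omega^j\big(\Phi^{(j)}(\tau)+\Oc(1/(t\omega))\big)$. If $\chi=1$ and $j\geqslant1$, the $j$-th derivative of the last coordinate is $\Oc(t^{-j}/\log t)$, which is negligible compared with $A\omega^j\asymp t^{-(j+1)/2}$. A backward difference of order $j$ at $n$ is an average of the $j$-th derivative over $[n-j,n]$. On this interval $\tau$ varies by $o(1)$, and $A$ and $\omega$ vary by a factor $1+o(1)$. Since $g_n=-(v_n-v_{n-1})-(1-\alpha_{n-1})v_{n-1}$ and $\frac1n=o(\omega_n)$, we obtain, with errors measured in norm,
\begin{equation}\label{eq:exp}
\begin{gathered}
v_n=A_n\omega_n\big(\Phi'(\tau_n)+o(1)\big),\qquad g_n=-A_n\omega_n^2\big(\Phi''(\tau_n)+o(1)\big),\\
g_n-g_{n-1}=-A_n\omega_n^3\big(\Phi'''(\tau_n)+o(1)\big).
\end{gathered}
\end{equation}
In particular $\delta_n\sim\sigma_n$ and $\|g_n\|^2\sim\beta\sigma_n\omega_n^2$. If $\chi=1$, the last coordinate of $g_n$ is $\Oc(n^{-2}/\log n)=o(\sigma_n)$. So by \eqref{eq:ibp}, as $n\to+\infty$ and uniformly in $m$ and $z\in Z_0$,
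\begin{equation}\label{eq:gx}
\ps{g_n}{x_m-z}=\sigma_n\frac{A_m}{A_n}\Big(\ps{\Phi'(\tau_n)}{\Phi'(\tau_m)}+o(1)\Big)+o(\sigma_n).
\end{equation}

\paragraph{\it Step 2: the function values.}
Define the numbers $G_n$ and the affine functions $\ell_n$ by
\begin{equation}\label{eq:Gn}
G_n=-\frac{\delta_n}{2}+\frac12\sum_{j\geqslant n}(1-\alpha_j^2)\delta_j+\frac12\sum_{j>n}\|g_j\|^2,\qquad \ell_n(x)=G_n+\ps{g_n}{x-x_n}.
\end{equation}
Both series converge, because their terms are $\Oc(\sigma_j/j)$. Since $\|g_n+v_n\|^2=\alpha_{n-1}^2\delta_{n-1}$, we have
\begin{equation}\label{eq:incr}
G_n-G_{n-1}=\tfrac12\big(\alpha_{n-1}^2\delta_{n-1}-\delta_n-\|g_n\|^2\big)=\ps{g_n}{v_n}.
\end{equation}
The profiles in the table are designed to give the next lemma, proved in Appendix~\ref{app:val}.

\begin{lemma}\label{lem:val}
If $\zeta$ is small enough, then $G_n>0$ and $\ell_n\leqslant0$ on $Z_0$ for all large $n$. In cases (b) to (e), $G_n/\sigma_n$ has a positive finite limit. In case (a), $G_n\asymp n^{-q}$ and $\ell_n(0)\sim-\sigma_n$.
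\end{lemma}

\paragraph{\it Step 3: convexity.}
We fix such a $\zeta$ and claim that, for $N$ large enough,
\begin{equation}\label{eq:interp}
\ell_n(x_m)\leqslant G_m\qquad\text{for all }m,n\geqslant N .
\end{equation}
Let $\Lambda=1+\operatorname{diam}(\operatorname{supp}\phi)$. Choose $\Lambda_0\in(0,\Lambda)$ such that $\ps{\Phi''(\tau)}{\Phi''(\tau')}\geqslant\beta/2$ when $|\tau-\tau'|\leqslant\Lambda_0$. We distinguish three ranges.

Assume first that $|\tau_m-\tau_n|\leqslant\Lambda_0$. By \eqref{eq:incr},
\[
G_m-\ell_n(x_m)=\begin{cases}\sum_{n<i\leqslant j\leqslant m}\ps{g_i-g_{i-1}}{v_j}&\text{if }m\geqslant n,\\[2pt] \sum_{m<j<i\leqslant n}\ps{g_i-g_{i-1}}{v_j}&\text{if }m<n.\end{cases}
\]
By \eqref{eq:ibp} and \eqref{eq:exp}, each term equals $A_i\omega_i^3A_j\omega_j\big(\ps{\Phi''(\tau_i)}{\Phi''(\tau_j)}+o(1)\big)$. As $|\tau_i-\tau_j|\leqslant\Lambda_0$, all the terms are positive for $N$ large.

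Assume next that $\Lambda_0\leqslant|\tau_m-\tau_n|\leqslant\Lambda$. Whenever $|\tau_m-\tau_n|\leqslant\Lambda$, we have $|\log(m/n)|\leqslant\Lambda/\inf_{t\geqslant N}t\omega(t)$. By \eqref{eq:tame}, uniformly over such pairs,
\begin{equation}\label{eq:ratio}
A_m/A_n\to1\quad\text{and}\quad\sigma_m/\sigma_n\to1\qquad\text{as }N\to+\infty .
\end{equation}
In all cases $G_n/\sigma_n$ has a finite limit, so $G_m-G_n=o(\sigma_n)$. With \eqref{eq:gx} this gives
\[
G_m-\ell_n(x_m)=\sigma_n\Big(\tfrac12\|\Phi'(\tau_n)-\Phi'(\tau_m)\|^2+o(1)\Big).
\]
The squared norm is a continuous function of $\tau_m-\tau_n$, and it vanishes only at $0$ because $\phi'$ is not periodic. It is therefore bounded below by a positive constant in this range, and \eqref{eq:interp} holds for $N$ large.

Assume finally that $|\tau_m-\tau_n|>\Lambda$. The first component of $g_n$ is a combination of $\Phi(\tau_{n-2})$, $\Phi(\tau_{n-1})$ and $\Phi(\tau_n)$, and $\tau_n-\tau_{n-2}\leqslant1$ for $N$ large. Hence $g_n$ is orthogonal to $\Phi(\tau_m)$. So $\ell_n(x_m)$ is the value of $\ell_n$ at a point of $Z_0$, and $\ell_n(x_m)\leqslant0<G_m$ by Lemma~\ref{lem:val}.

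\paragraph{\it Step 4: the set of minimizers.}
We need a bounded closed convex set $Z\ni0$ such that
\begin{equation}\label{eq:Z}
\ell_n\leqslant0\ \text{on }Z\ \text{ for all }n\geqslant N,\qquad d(x_m,Z)^\gamma=\Oc(G_m).
\end{equation}
In cases (b) to (e) we take $Z=Z_0$. Then $d(x_m,Z)=A_m=\zeta^{-1}\sigma_m^{1/\gamma}$, and \eqref{eq:Z} follows from Lemma~\ref{lem:val}.

In case (a) we take $Z=\{z:\|z\|\leqslant1\text{ and }\ell_n(z)\leqslant0\text{ for all }n\geqslant N\}$. Let $\lambda_m=2G_m/\sigma_m=\Oc(1/\log m)$ and $z_m=(1-\lambda_m)x_m$. For $N$ large and $m,n\geqslant N$, we have $\lambda_m\leqslant1$ and $\|z_m\|\leqslant1$. If $|\tau_m-\tau_n|\leqslant\Lambda$, then $\ell_n(0)\leqslant-\sigma_m/2$ by Lemma~\ref{lem:val} and \eqref{eq:ratio}, so
\[
\ell_n(z_m)=(1-\lambda_m)\ell_n(x_m)+\lambda_m\ell_n(0)\leqslant G_m-\lambda_m\sigma_m/2=0 .
\]
Otherwise $\ell_n(z_m)=\ell_n(0)\leqslant0$ by orthogonality. Thus $z_m\in Z$ and $d(x_m,Z)\leqslant\lambda_mA_m=\Oc(m^{(1-q)/2})$. Since $\gamma(q-1)/2=q$, this proves \eqref{eq:Z}.

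\paragraph{\it Step 5: the function.}
Choose $K>0$ such that $Kd(x_m,Z)^\gamma\leqslant G_m$ for all $m\geqslant N$, and set
\[
G(x)=\max\Big\{K\,d(x,Z)^\gamma,\ \sup_{n\geqslant N}\ell_n(x)\Big\}.
\]
This function is convex. It is finite and continuous because $(g_n)$ is bounded and $\ell_n(0)\leqslant0$. It is non-negative, vanishes exactly on $Z$, and satisfies $\Gl{\gamma}$. By \eqref{eq:interp}, $G(x_n)=G_n=\ell_n(x_n)$ for $n\geqslant N$. As $G\geqslant\ell_n$, we get $g_n\in\partial G(x_n)$, and Lemma~\ref{lem:start} applies. We have $\delta_n\sim R(n)$ in all cases. In cases (b) to (e) with $\chi=0$, we also have $Z=\{0\}$ and $G(x_n)\asymp R(n)$. This completes the proof of Theorem~\ref{thm:lower}.\qed

\subsubsection{Proof of Theorem \ref{thm:div}}

\paragraph{\it The case $1<\alpha<3$.}
It is enough to treat $\gamma=4$, that is $q=2$. This is case (b) of Section~\ref{sec:bump}, and we take $\chi=1$. The function given by Lemma~\ref{lem:start} is coercive and satisfies $\Gl{4}$. For large $n$, one coordinate of its iterates equals $\sin(\log\log n)$, which has no limit.

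\paragraph{\it The case $\alpha\leqslant1$.}
Let $G=\frac12d(\cdot,[-1,1])^2$ on $\R$ and $|x_0|>1$. Then $v_{n+1}=\alpha_nv_n-G'(x_{n+1})$ and $\sum_n\pi_n=+\infty$. Suppose that $x_n\to x_\infty$. The recursion gives $G'(x_\infty)=0$, and by symmetry we may assume $-1<x_\infty\leqslant1$.

For large $n$ we have $G'(x_{n+1})\geqslant0$, so $v_{n+1}\leqslant\alpha_nv_n$. A negative $v_n$ at a large index would then force $x_n\to-\infty$. Hence $(x_n)$ is eventually non-decreasing and lies in $[-1,1]$. There $v_{n+1}=\alpha_nv_n$, and convergence forces $v_n=0$ for large $n$. Now if $v_{n+1}=G'(x_{n+1})=0$ with $n\geqslant1$, then $v_n=G'(x_n)=0$. By backward induction $x_0=x_1\in[-1,1]$, which is a contradiction.

\paragraph{\it Smooth examples.}
Let $G$ be either of the two functions just obtained, and let $\hat G(x)=\min_z\{G(z)+\frac12\|x-z\|^2\}$ be its Moreau envelope. It is convex, has the same minimum and minimizers as $G$, and $\nabla\hat G=\mathrm{Id}-\prox_G$ is $1$-Lipschitz \cite[Chapter~12]{BC}. So FISTA with $f=L\hat G$, $h=0$ and $s=\frac1L$ produces the same iterates. If $d=d(x,X^*)\leqslant\varepsilon$, every $z$ satisfies $\|x-z\|\geqslant d/2$ or $d(z,X^*)\geqslant d/2$. By the bound in the proof of Lemma~\ref{lem:loc}, $\hat G(x)\geqslant\min\{d^2/8,K(d/2)^\gamma\}$. Thus $\hat G$ satisfies $\Gl{\gamma}$, and it is coercive by Lemma~\ref{lem:loc}.\qed

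\appendix

\section{Proof of Theorem \ref{thm:avd}}\label{app:avd}

Let $w=2(F(x)-F^*)$, $\delta=\|\dot x\|^2$ and $H=d(x,X^*)^2$, seen as functions of $t$. By \eqref{AVD}, $\dot w+\dot\delta=-2\alpha\delta/t$. So $w$ is bounded, and $H\leqslant Cw^{1-1/q}$ by Lemma~\ref{lem:loc}.

The function $d(\cdot,X^*)^2$ has gradient $2(\mathrm{Id}-P_{X^*})$, and $\mathrm{Id}-P_{X^*}$ is $1$-Lipschitz \cite[Chapter~12]{BC}. Hence $\dot H=2\ps{x-P_{X^*}x}{\dot x}$ is locally Lipschitz, and difference quotients give $\ddot H\leqslant2\delta+2\ps{x-P_{X^*}x}{\ddot x}$ almost everywhere. By \eqref{AVD} and convexity,
\[
w+\ddot H+\frac{\alpha}{t}\dot H\leqslant2\delta\qquad\text{almost everywhere.}
\]
Let $r=\frac{2\alpha}3$, $U=t^r(w+\delta)$ and $\Ec=U+rt^{r-1}\dot H+r(\alpha+1-r)t^{r-2}H$. The energy $\Ec$ is locally Lipschitz, and almost everywhere
\[
\dot\Ec=rt^{r-1}\Big(w-2\delta+\ddot H+\frac{\alpha}{t}\dot H\Big)+r(\alpha+1-r)(r-2)t^{r-3}H\leqslant Ct^{r-3}H .
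\]
Since $|\dot H|\leqslant2\sqrt{H\delta}$, we also have $\Ec\geqslant\frac12U-Ct^{r-2}H$. Set $M(t)=\max_{[t_0,t]}U$ and $S(t)=1+\int_{t_0}^tu^{r/q-3}du$. Then $t^rH\leqslant Ct^{r/q}U^{1-1/q}$ and $t^{r/q-2}\leqslant CS(t)$. Integrating the bound on $\dot\Ec$ gives $M\leqslant C(1+SM^{1-1/q})$, hence $M\leqslant CS^q$. Thus $w+\delta\leqslant Ct^{-r}S(t)^q$, which gives the three rates. If $\alpha>3$, then $\|\dot x\|$ is integrable, and the last claim follows.\qed

\section{Proofs of the technical Lemmas \ref{lem:descent}, \ref{lem:start} and \ref{lem:val}}\label{app:lem}

\subsection{Proof of Lemma \ref{lem:descent}}\label{app:descent}

Write $y=y_n$, $x^+=x_{n+1}$ and $\varphi=\frac12\|\cdot\|^2-sf$. Let $D(u,v)=\varphi(u)-\varphi(v)-\ps{\nabla\varphi(v)}{u-v}$. Since $f$ is convex and $sL\leqslant1$, we have $0\leqslant D(u,v)\leqslant\frac12\|u-v\|^2$. With $b=\nabla\varphi(x^+)-\nabla\varphi(y)$, it follows that
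\[
0\leqslant D(x^+-b,y)=D(x^+,y)-\|b\|^2+D(x^+-b,x^+)\leqslant D(x^+,y)-\tfrac12\|b\|^2 .
\]
By definition of the proximal operator, $\frac1s(y-x^+)-\nabla f(y)\in\partial h(x^+)$. Hence $-b/s\in\partial F(x^+)$, and $2D(x^+,y)\geqslant\|b\|^2\geqslant e_{n+1}$. Adding the subgradient inequalities for $f$ at $y$ and for $h$ at $x^+$, we get for every $z\in\Hc$
\[
sF(z)\geqslant sF(x^+)+D(x^+,y)-\tfrac12\|x^+-y\|^2+\ps{y-x^+}{z-x^+}.
\]
Therefore
\[
2s\big(F(x_{n+1})-F(z)\big)+e_{n+1}\leqslant\|y_n-z\|^2-\|x_{n+1}-z\|^2 .
\]
The choice $z=x_n$ gives \eqref{eq:E}. For $z\in X^*$, identity \eqref{eq:id} gives
\[
w_{n+1}+\|x_{n+1}-z\|^2-(1+\alpha_n)\|x_n-z\|^2+\alpha_n\|x_{n-1}-z\|^2\leqslant\alpha_n(1+\alpha_n)\delta_n,
\]
which is the last claim. Taking $z=x_n^*$ and using $\|x_{n\pm1}-x_n^*\|^2\geqslant h_{n\pm1}$ gives \eqref{eq:V}.\qed

\subsection{Proof of Lemma \ref{lem:start}}\label{app:start}

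A continuous convex function has a subgradient at every point. For $n=N-1,\dots,2$ in turn, we pick $g_n\in\partial G(x_n)$ and solve the equality in \eqref{eq:incl} for $x_{n-2}$, which is possible because $\alpha_{n-1}>0$. Then \eqref{eq:incl} holds for all $n\geqslant2$.

It remains to arrange the first step. Pick $g\in\partial G(x_1)$ and let $b=x_0-x_1-g$. Choose $M>0$ such that $\ps{b}{x-x_1}\leqslant M$ for all $x\in Z\cup\{x_n:n\geqslant0\}$. Define
\[
\tilde G(x,u)=G(x)+u+\iota_D(x,u),\qquad D=\big\{(x,u):u\geqslant0,\ \ps{b}{x-x_1}+M(u-1)\leqslant0\big\}.
\]
We have $\tilde G(x,u)\geqslant G(x)+|u|$, and $\tilde G$ vanishes on $Z\times\{0\}$. This gives the first claim, and coercivity follows from Lemma~\ref{lem:loc}.

We start the algorithm from $(x_0,M+2)$. The vector $(b,M)$ is normal to $D$ at $(x_1,1)$, so
\[
(x_0,M+2)-(x_1,1)=(g,1)+(b,M)\in\partial\tilde G(x_1,1),
\]
and the first iterate is $(x_1,1)$. For $n\geqslant2$ we have $(x_n,0)\in D$ and $\partial G(x_n)\times(-\infty,1]\subset\partial\tilde G(x_n,0)$. The points extrapolated from the sequence $M+2,1,0,0,\dots$ at the indices $n\geqslant1$ are $1-\alpha_1(M+1),-\alpha_2,0,\dots$, and all are at most $1$. By induction, the $n$-th iterate is $(x_n,0)$ for every $n\geqslant2$.\qed

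\subsection{Proof of Lemma \ref{lem:val}}\label{app:val}

\paragraph{\it Case (b).}
Here $\delta_n\sim n^{-q}$ and $\|g_n\|^2\sim\beta\zeta^2n^{-q-1}$. By \eqref{eq:Gn},
\[
\frac{G_n}{\sigma_n}\to\theta:=-\frac12+\frac{\alpha}{q}+\frac{\beta\zeta^2}{2q},
\]
and $0<\theta<1$ for $\zeta$ small. By \eqref{eq:gx} with $m=n$, we get $\ell_n(z)=(\theta-1+o(1))\sigma_n$ uniformly on $Z_0$.

\paragraph{\it Expansions for the other cases.}
Now $\chi=0$, $Z_0=\{0\}$ and $t\omega^2\to0$. Let $B=A^2/t^2=\sigma/(t\omega)^2$, so that $\sigma/t=o(B)$. In each case there is $\kappa>0$ such that $tA'/A\to-\kappa$ and $t^2A''/A\to\kappa(\kappa+1)$. The quantity $\|\Phi(\tau+b)-\Phi(\tau)\|^2$ is a smooth even function of $b$ alone, so it equals $b^2+\Oc(b^4)$. With $b=\tau_n-\tau_{n-1}$, this is $\omega_n^2(1+\Oc(1/n))$. Hence
\begin{equation}\label{eq:d2}
\delta_n=(A_n-A_{n-1})^2+A_nA_{n-1}\|\Phi(\tau_n)-\Phi(\tau_{n-1})\|^2=\sigma_n+(\kappa^2+o(1))B_n .
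\end{equation}
Since $y_n=x_{n+1}+g_{n+1}$ and $\|x_n\|=A_n$, identity \eqref{eq:id} gives
\[
2\ps{g_{n+1}}{x_{n+1}}=\alpha_n(1+\alpha_n)\delta_n-\|g_{n+1}\|^2-\big[A_{n+1}^2-2A_n^2+A_{n-1}^2+(1-\alpha_n)(A_n^2-A_{n-1}^2)\big].
\]
The bracket equals $\big(2\kappa(2\kappa+1-\alpha)+o(1)\big)B_n$, and $\|g_{n+1}\|^2=\Oc(\sigma_n/n)$. Shifting the index costs $o(B_n)$, so
\begin{equation}\label{eq:g2}
\ps{g_n}{x_n}=\sigma_n+\big(\kappa(\alpha-1-\kappa)+o(1)\big)B_n .
\end{equation}
For a function $\psi$, let $J\psi(t)=\alpha\int_t^\infty\psi(u)\frac{du}{u}-\frac12\psi(t)$. For $\rho>0$ and $k\in\R$, integration by parts gives
\begin{equation}\label{eq:int}
\int_t^\infty u^{-\rho}(\log u)^k\,\frac{du}{u}=\frac{t^{-\rho}(\log t)^k}{\rho}\Big(1+\frac{k+o(1)}{\rho\log t}\Big).
\end{equation}
In particular $\int_t^\infty B(u)\frac{du}u=\Oc(B(t))$. We insert \eqref{eq:d2} and $1-\alpha_j^2=\frac{2\alpha}{j}+\Oc(j^{-2})$ in \eqref{eq:Gn}. Replacing the sums by integrals costs $\Oc(\sigma_n/n)$, and we obtain
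\begin{equation}\label{eq:G2}
G_n=J\sigma(n)+\kappa^2JB(n)+\frac{\beta+o(1)}{2}I_n+o(B_n),\qquad I_n=\int_n^\infty\sigma\omega^2 .
\end{equation}
It remains to evaluate $G_n$ and $\ell_n(0)=G_n-\ps{g_n}{x_n}$ from \eqref{eq:g2}, \eqref{eq:int} and \eqref{eq:G2}.

\paragraph{\it Case (a).}
We have $J\sigma(n)\sim\frac{1}{2q}n^{-q}$, $I_n=\frac1qn^{-q}$ and $B_n=o(n^{-q})$. So $G_n\sim\frac{1+\beta}{2q}n^{-q}$ and $\ell_n(0)\sim-\sigma_n$.

\paragraph{\it Case (c).}
We have $J\sigma(n)=\sigma_n\big(1-\frac{3+o(1)}{2\log n}\big)$, $I_n\sim\frac{\zeta^2\sigma_n}{q\log n}$ and $B_n=\Oc(\sigma_n\log n/n)$. So $G_n\sim\sigma_n$ and
\[
\ell_n(0)=\Big(-\frac32+\frac{\beta\zeta^2}{2q}+o(1)\Big)\frac{\sigma_n}{\log n},
\]
which is eventually negative if $\beta\zeta^2<3q$.

\paragraph{\it Case (d).}
We have $J\sigma(n)=\sigma_n-\frac{3\eta}{2(r+\eta)}n^{-r-\eta}$. By the choice of $\eta$, both $B_n=\Oc(n^{-r-2+r/q})$ and $I_n=\Oc(n^{-r+1-r/q})$ are $o(n^{-r-\eta})$. So $G_n\sim\sigma_n$ and $\ell_n(0)\sim-\frac{3\eta}{2(r+\eta)}n^{-r-\eta}$.

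\paragraph{\it Case (e).}
Here $\kappa=q-1$, $\alpha-1-\kappa=2q$ and $B_n=\frac{\sigma_n}{\zeta^2\log n}$. We have $J\sigma(n)=\sigma_n\big(1+\frac{3+o(1)}{4\log n}\big)$, $JB(n)\sim B_n$ and $I_n=\Oc(\sigma_n\log n/n)$. So $G_n\sim\sigma_n$ and
\[
\ell_n(0)=\Big(\frac34-\frac{q^2-1}{\zeta^2}+o(1)\Big)\frac{\sigma_n}{\log n},
\]
which is eventually negative if $3\zeta^2<4(q^2-1)$.\qed

\end{document}
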